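\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathrsfs, amsmath, fullpage, bbm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CC{{\mathscr C}}
\newcommand\CL{{\mathscr L}}
\newcommand\CS{{\mathscr S}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\go}{\rightsquigarrow}
\newcommand\rk{\operatorname{rk}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Inductive Freeness of Coxeter Multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
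Let $\CA$ be the reflection arrangement of a finite Coxeter group.
Terao proved in 2002 that every constant multiplicity on $\CA$ is free.
We prove that every such multiplicity is inductively free. This was predicted by
Conrad and R\"ohrle, who settled type $A$.

For Weyl groups we obtain the same conclusion for the Ziegler restrictions at infinity of
all ideal-Shi arrangements, and for canonical multiplicities on all restrictions of $\CA$.
The first step is a uniform and computer-free proof that the ideal subarrangements
and the restrictions of a Weyl arrangement are inductively free. Such a proof was asked for by
Cuntz, R\"ohrle and Schauenburg.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coxeter arrangements with constant multiplicity are among the basic examples in the theory
of free multiarrangements founded by Ziegler \cite{Zie}.
Let $W$ be a finite Coxeter group with root system $\Phi$ and reflection arrangement $\CA$.
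Our starting point is the following result.

\begin{theorem}[{\cite[Thm.~1.1]{Ter}}]
\label{thm:terao}
Let $W$ be irreducible with Coxeter number $h$ and exponents $e_1,\ldots,e_\ell$.
For $k\ge0$ the multiarrangements $(\CA,2k)$ and $(\CA,2k+1)$ are free, with exponents
$\{kh,\ldots,kh\}$ and $\{kh+e_1,\ldots,kh+e_\ell\}$, respectively.
\end{theorem}

The addition-deletion theorem of Abe, Terao and Wakefield \cite{ATW08} leads to the stronger notion
of an inductively free multiarrangement. Conrad and R\"ohrle \cite{CR} showed that the multiarrangements
in Theorem \ref{thm:terao} are inductively free in type $A$ (see also \cite{ANN}), and they
predicted the same for all Coxeter groups, \cite[\S1]{CR}. Our main result confirms this.

\begin{theorem}
\label{thm:main}
For every finite Coxeter group and every integer $m\ge0$, the multiarrangement $(\CA,m)$ is inductively free.
\end{theorem}

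The case $m=1$ is a theorem of Barakat and Cuntz \cite{BC}, whose proof uses a computer.
Hoge and R\"ohrle \cite{HR} proved that Ziegler restrictions of inductively free arrangements are
inductively free. They recovered type $A$ of Theorem \ref{thm:main} from the inductive freeness of the cones over the extended
Shi and Catalan arrangements of that type. To our knowledge this input is not available for general root systems, and it has no
meaning for $H_3$ and $H_4$. We therefore work with the multiarrangements directly.

An inductive chain involves multiplicities on all restrictions of $\CA$, so these have to be controlled as well.
For a flat $X\in L(\CA)$ let $\Phi_X$ be the parabolic subsystem of roots orthogonal to $X$.

\begin{defn}
For $Y\in\CA^X$ let $\Phi_{X,Y}$ be the unique irreducible component of $\Phi_Y$ which is not contained in $\Phi_X$,
and let $h_X(Y)$ be its Coxeter number. This defines a multiplicity $h_X$ on $\CA^X$. On $\CA$ itself it is the constant $2$.
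\end{defn}

Suppose that $\Phi$ is crystallographic. An \emph{ideal} is a lower order ideal $I$ of the poset of positive roots.
Let $\CA_I\subseteq\CA$ be the corresponding subarrangement and $\one_I$ its indicator function.

\begin{theorem}
\label{thm:weyl}
Let $W$ be a Weyl group and $k\ge1$. The following are inductively free:
\begin{itemize}
\item[(i)] $(\CA,2k+\one_I)$ and $(\CA,2k-\one_I)$, for every ideal $I$;
\item[(ii)] $(\CA^X,kh_X)$ and $(\CA^X,kh_X\pm\one)$, for every flat $X$.
\end{itemize}
\end{theorem}

The multiarrangements in (i) are the Ziegler restrictions of the ideal-Shi arrangements of Abe and Terao \cite{AT16}
to the hyperplane at infinity. Their freeness follows from \cite{AY} and \cite{ABCHT}.

Both theorems rest on a class of simple arrangements, the \emph{threshold arrangements} of Definition \ref{def:threshold}.
An induction can be carried out entirely inside this class.

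\begin{theorem}
\label{thm:simple}
Let $W$ be a Weyl group. All threshold arrangements are inductively free. They include every $\CA_I$ and every $\CA^X$.
Every linear extension of the root poset gives an inductive chain of $\CA$.
\end{theorem}

The inductive freeness of $\CA^X$ and of $\CA_I$ is known by \cite{BC} and \cite{CRS}, in both cases through the
classification and machine computations. A uniform proof is asked for in \cite[Rem.~1.5(d)]{CRS}.
Our proof of Theorem \ref{thm:simple} is uniform. Its main input is the freeness of the $\CA_I$, which was proved uniformly in \cite{ABCHT}.
The proofs of Theorems \ref{thm:main} and \ref{thm:weyl} do use the classification, and the tables of exponents of
restrictions in \cite[App.~C]{OT}, but no machine computation.

Here is the plan. Section \ref{sec:prelim} collects facts on integer valued multiplicities and on chains of free multiplicities.
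Theorem \ref{thm:simple} is proved in Section \ref{sec:threshold}.
In Section \ref{sec:universal} universal derivations turn its chains into chains from $kh_X-\one$ to $kh_X+\one$.
The main difficulty is the remaining gap between $kh_X+\one$ and $(k+1)h_X-\one$.
To cross it we study Ziegler restrictions to flats of higher codimension in Sections \ref{sec:universal} and \ref{sec:bip}.
Theorems \ref{thm:main} and \ref{thm:weyl} are proved in Section \ref{sec:proofs}.

\section{Recollections and Preliminaries}
\label{sec:prelim}

\subsection{}
Inductive freeness of multiarrangements is compatible with products and passes to localizations, \cite{HRS}.
So we take $W$ to be irreducible, acting on a Euclidean space $V$, with Coxeter number $h$.
We write $\beta(c)$ for the inner product of a root $\beta$ and $c\in V$.
For a flat $X$ let $S_X$ be the ring of polynomial functions on $X$ and $K_X$ its field of fractions.
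For $Y\in\CA^X$ let $\gamma_Y\in X^*$ have kernel $Y$.

A \emph{multiplicity on $X$} is a function $m:\CA^X\to\BBZ$, and $|m|$ is the sum of its values.
Subarrangements and single hyperplanes of $\CA^X$ are identified with their indicator functions, so $\one=\CA^X$.
As in \cite{Abe,ATW12}, let $D(m)$ consist of the rational vector fields $\theta$ on $X$ which are regular off the hyperplanes and
satisfy the following at the generic point of each $Y\in\CA^X$:
the component of $\theta$ parallel to $Y$ is regular, and $\theta(\gamma_Y)$ has order at least $m(Y)$.
For $m\ge0$ this is Ziegler's module of derivations.

The graded $S_X$-module $D(m)$ is reflexive of rank $\dim X$, and the inner product identifies its dual with $D(-m)$.
We call $m$ \emph{free} if $D(m)$ is free. This always holds if $\dim X\le2$.
The degrees of a homogeneous basis form the multiset $\exp m$.
By the Saito--Ziegler criterion, $\dim X$ independent homogeneous elements of $D(m)$ form a basis if and only if their degrees add up to $|m|$.
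Their determinant is then a scalar multiple of $\prod\gamma_Y^{m(Y)}$.
If $m\le m'$ are free, then $\exp m\le\exp m'$ termwise, after sorting.

We often \emph{localize} at a flat $P\subseteq X$. For each irreducible component $\Psi$ of $\Phi_P$, the multiplicity $m$ induces one on the flat
$X\cap\BBR\Psi$ of the Coxeter arrangement of $\Psi$. We call it the \emph{factor} of $m$ at $\Psi$.
Near a point of $P$ lying on no further hyperplanes, $D(m)$ is the direct sum of the modules induced from these factors and
the free module spanned by the constant fields parallel to $P$. All our constructions respect this decomposition.

\subsection{}
For $\theta\in D(m)$ and a flat $P\subseteq X$, let $\rho_P\theta$ be the restriction to $P$ of the component of $\theta$ parallel to $P$.
Let $Y\in\CA^X$. Localizing at the members of $\CA^Y$, we find a unique multiplicity $m^Y$ on $Y$ such that
\[
0\longrightarrow D(m-Y)\xrightarrow{\ \gamma_Y\ }D(m)\xrightarrow{\ \rho_Y\ }D(m^Y)
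\]
is exact and $\rho_Y$ is surjective in codimension one on $Y$.
If $m\ge0$ and $m(Y)>0$, then $m^Y$ is the Euler multiplicity of \cite{ATW08}, extended by zero.
Clearly $m\le m'$ implies $m^Y\le m'^{\,Y}$. The next lemma is \cite[Thms.~0.4, 0.6]{ATW08} in this setting.

\begin{lemma}
\label{lem:step}
Suppose that $m$ and $m-Y$ are free. Then $D(m-Y)$ has a homogeneous basis $\theta_1,\ldots,\theta_r$ such that
$\gamma_Y\theta_1,\theta_2,\ldots,\theta_r$ is a basis of $D(m)$. For any such basis,
$\rho_Y\theta_2,\ldots,\rho_Y\theta_r$ is a basis of $D(m^Y)$.
\end{lemma}

\begin{proof}
The matrix of the inclusion $D(m)\subseteq D(m-Y)$ has the linear determinant $\gamma_Y$. So it has corank one at the origin, which gives the basis.
The image of $\rho_Y$ is then free on $\rho_Y\theta_2,\ldots,\rho_Y\theta_r$. It agrees with $D(m^Y)$ in codimension one, hence everywhere.
\end{proof}

In particular, $m^Y(P)$ is that exponent of the rank two localization at $P$ which is unchanged on passing from $m$ to $m-Y$. By duality,
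\begin{equation}
\label{eq:dual}
(-m+Y)^Y=-\,m^Y.
\end{equation}

\subsection{}
A \emph{free chain} is a sequence of free multiplicities $m_i$ on $X$ such that $m_i=m_{i-1}+Y_i$ with $Y_i\in\CA^X$.
Its \emph{restrictions} are the multiplicities $m_i^{Y_i}$.
By Lemma \ref{lem:step}, the definition in \cite[Def.~0.9]{ATW08} can be put as follows.

\begin{defn}
A multiplicity $m\ge0$ is \emph{inductively free} if there is a free chain from $0$ to $m$ all of whose restrictions are inductively free.
\end{defn}

This holds for every $m\ge0$ if $\dim X\le2$. We need two ways of producing free chains. The first is in the spirit of \cite[\S3]{HR}.

\begin{lemma}
\label{lem:cyclic}
Let $m\le m'$. Suppose that $m$ is free and that $D(m)/D(m')$ is cyclic. Then every $n$ with $m\le n\le m'$ is free.
If $n(Y)>m(Y)$, then $n^Y=(m+Y)^Y=m'^{\,Y}$.
\end{lemma}

\begin{proof}
There is a homogeneous basis $\theta_1,\ldots,\theta_r$ of $D(m)$ with $\theta_2,\ldots,\theta_r\in D(m')$.
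Multiplying $\theta_1$ by $\prod\gamma_Y^{n(Y)-m(Y)}$ gives a basis of $D(n)$. Now apply Lemma \ref{lem:step}.
\end{proof}

In this situation we call $m\le m'$ a \emph{cyclic step}.

\begin{lemma}
\label{lem:single}
If $m\le m'$ are free and the multisets $\exp m$ and $\exp m'$ differ in at most one entry, then there is a free chain from $m$ to $m'$.
\end{lemma}

\begin{proof}
We use induction on $|m'|-|m|$. Suppose the entry $a$ is replaced by $b>a$.
Write the inclusion $D(m')\subseteq D(m)$ as the direct sum of an isomorphism and a minimal presentation $F_1\to F_0$.
The degrees of $F_0$ and $F_1$ are $C\cup\{a\}$ and $C\cup\{b\}$, for some multiset $C$.
By minimality, a basis element of $F_1$ of least degree has the form $g\theta$, where $\theta$ is a basis element of $F_0$ of degree $a$.
The non-constant polynomial $g$ divides the determinant $\prod\gamma_Y^{m'(Y)-m(Y)}$.
Let $m''$ be $m'$ minus the divisor of $g$. Replacing $g\theta$ by $\theta$ in the basis of $D(m')$ gives a basis of $D(m'')$.
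So $m''\le m'$ is a cyclic step, and the induction hypothesis applies to $m\le m''$.
\end{proof}

\section{Threshold Arrangements}
\label{sec:threshold}

\subsection{}
In this section $\Phi$ is crystallographic. Let $X$ be a flat and $J$ a base of $\Phi_X$.
Let $c_J\in X^\perp$ be the point with $\alpha(c_J)=1$ for all $\alpha\in J$.
Call $c\in c_J+X$ \emph{generic} if $\beta(c)\notin\BBZ$ for all $\beta\in\Phi\setminus\Phi_X$.

\begin{defn}
\label{def:threshold}
The \emph{threshold arrangement} of a generic point $c\in c_J+X$ is
\[
\CB(c):=\{X\cap\beta^\perp\mid\beta\in\Phi,\ |\beta(c)|<1\}\subseteq\CA^X.
\]
\end{defn}

For $Y\in\CA^X$ there are exactly two roots $\alpha_Y^+$ and $\alpha_Y^-$ which extend $J$ to a base of $\Phi_Y$, one for each side of $Y$ in $X$.
Since $c_J$ is a positive combination of $J$, we have $\alpha_Y^\pm(c_J)\le0$.

\begin{lemma}
\label{lem:threshold}
Let $c\in c_J+X$ be generic.
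\begin{itemize}
\item[(i)] $Y\in\CB(c)$ if and only if $\alpha_Y^+(c)<1$ and $\alpha_Y^-(c)<1$.
\item[(ii)] $\CB(c)$ is free.
\end{itemize}
\end{lemma}

\begin{proof}
(i). If $\alpha_Y^+(c)>1$ or $\alpha_Y^-(c)>1$, then expansion in the corresponding base gives $|\beta(c)|>1$ for all $\beta\in\Phi_Y\setminus\Phi_X$.
Conversely, let $Y\notin\CB(c)$. Then $|\beta(c)|\ge1$ on $\Phi_Y$.
In the positive system of $\Phi_Y$ defined by $c$, a root of value $1$ is therefore not a sum of two positive roots.
So the base of this system contains $J$. Its remaining root is $\alpha_Y^+$ or $\alpha_Y^-$, and has value greater than $1$.

(ii). The point $c$ is regular and defines a positive system of $\Phi$. Put $I=\{\beta\mid0<\beta(c)<1\}$.
Then $I\cup T$ is an ideal for every $T\subseteq J$, so $\CA_{I\cup T}$ is free by \cite[Thm.~1.1]{ABCHT}.
We show by induction on $|U|$ that its restriction to $U^\perp$ is free for all $U\subseteq T\subseteq J$.
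Let $\alpha\in U$. The only roots of $I\cup T$ in the span of $U$ are those of $U$.
So the restrictions of $\CA_{I\cup T}$ and $\CA_{I\cup T\setminus\{\alpha\}}$ to $(U\setminus\{\alpha\})^\perp$ differ exactly by the hyperplane $U^\perp$.
Both are free by induction, and Lemma \ref{lem:step} gives the claim. The case $U=T=J$ is (ii).
\end{proof}

\begin{proposition}
\label{prop:ray}
Every threshold arrangement in $X$ lies on a free chain from $0$ to $\CA^X$ whose members and restrictions are all threshold arrangements.
\end{proposition}

\begin{proof}
Consider the ray $c_t=c_J+t(c-c_J)$, $t>0$. After a small perturbation of $c$, it is parallel to no member of $\CA^X$, and whenever it meets a wall
\[
\{\alpha_Y^\pm=1\}=c_{J\cup\{\alpha_Y^\pm\}}+Y
\]
it does so in a generic point of that wall.
By Lemma \ref{lem:threshold}, the free arrangement $\CB(c_t)$ equals $\CA^X$ for small $t$, loses one hyperplane at each crossing, and is finally empty.
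Suppose that $Y$ is lost at the point $c'$, and let $\CB$ be the arrangement just before.
The roots outside $\Phi_Y$ have non-integral values at $c'$. So each of them satisfies $|\beta|<1$ at $c'$ exactly when it does so nearby. Hence $\CB^Y=\CB(c')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Threshold arrangements are inductively free by Proposition \ref{prop:ray} and induction on $\dim X$. We have just seen that $\CA^X$ is one of them.
By \cite{Shi}, every ideal has the form $I=\{\beta>0\mid\beta(c)<1\}$ for all $c$ in some non-empty open subset of the dominant chamber.
So $\CA_I$ is a threshold arrangement in $V$.
Finally, let $\alpha$ be maximal in $I$. A general segment joining such points for $I$ and $I\setminus\{\alpha\}$ meets the wall $\alpha=1$ in a generic point $c'$,
and meets no other wall $\beta=1$. So the restriction of $\CA_I$ to $\alpha^\perp$ is $\CB(c')$.
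\end{proof}

\subsection{}
\label{ssec:central}
Later we need rays in special position. Let $Z$ be a flat, $J$ a base of $\Phi_Z$, and $X\in\CA^Z$.
A threshold arrangement $\CB$ in $Z$ is \emph{$X$-central} if $X\in\CB$ and $\CB=\CB(c)$ for points $c$ arbitrarily close to $X^\perp$.

The subspace $X^\perp$ meets $c_J+Z$ in a line through $c_J$. Take a ray close to this line and follow it until just before $X$ is lost.
This gives a free chain $\CB_0\subset\cdots\subset\CB_s=\CA^Z$.
We call it an \emph{$X$-central chain} if it arises from rays arbitrarily close to the line.
There are only finitely many chains, so every $X$-central arrangement lies on an $X$-central chain.

Such a ray loses $X$ near the point $c_{J\cup\{\alpha_X^\pm\}}$. Hence $\CB_0\setminus\{X\}$ is free, and $\CB_i^X=\CA^X$ for all $i$.
If $Y'$ is the hyperplane added in the $i$-th step, then $\CB_i^{Y'}$ is $(X\cap Y')$-central, because $X^\perp\subseteq(X\cap Y')^\perp$.

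\section{Universal Derivations and Ziegler Restrictions}
\label{sec:universal}

\subsection{}
In this section $W$ need not be a Weyl group.
Call a multiplicity $n$ on $X$ \emph{universal} if there is a homogeneous $\zeta\in D(n+\one)$ whose partial derivatives form a basis of $D(n)$.
This idea is due to Yoshinaga \cite{Yos}; see \cite{ARSY} for general arrangements.
On $V$ every even constant $2k$, $k\in\BBZ$, is universal, with $\deg\zeta=kh+1$, \cite{Yos,AY,AT10}.
In types $B_\ell$ and $F_4$ every even $W$-invariant multiplicity is universal, \cite[Thm.~1.3]{ATW12}.
(The fields in these papers are $W$-invariant and of non-zero degree, so they do lie in $D(n+\one)$.)

Let $n$ be universal and $Y\in\CA^X$. The derivatives of $\zeta$ parallel to $Y$ lie in $D(n+Y)$, so the normal derivative does not.
It follows that for every $\CB\subseteq\CA^X$ we have an isomorphism of degree $\deg\zeta-1$,
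\begin{equation}
\label{eq:shift}
D(\CB)\longrightarrow D(n+\CB),\qquad\theta\mapsto\nabla_\theta\zeta .
\end{equation}

The next lemma carries this over to all flats. The numbers $h_X(Y)$ also occur in \cite{AFS}, and related multiplicities on restrictions are considered in \cite{Dou}.

\begin{lemma}
\label{lem:universal}
Let $k\in\BBZ$, and let $\zeta$ be the field belonging to $2k$. For every flat $X$ the multiplicity $kh_X$ is universal, with field $\rho_X\zeta$.
If $\CB\subseteq\CA^X$ is free, then $kh_X\pm\CB$ is free with exponents $kh\pm\exp\CB$. For $Y\in\CB\subseteq\CA^X$ we have
\[
(kh_X+\CB)^Y=kh_Y+\CB^Y,\qquad(kh_X-\CB+Y)^Y=kh_Y-\CB^Y.
\]
\end{lemma}

\begin{proof}
We use induction on the codimension of $X$, for all $W$ at once. Suppose that $kh_X$ is universal.
By \eqref{eq:shift}, \eqref{eq:dual} and duality, it remains to prove the first formula and that $kh_Y$ is universal.

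Let $P\in\CA^Y$. A base of $\Phi_P$ arises from one of $\Phi_X$ by adding two roots.
If they lie in different components, then $P$ lies on just two members $Y,Y'$ of $\CA^X$. These are orthogonal and $h_Y(P)=h_X(Y')$, so the formula holds at $P$.
Otherwise both roots lie in $\Phi_{Y,P}$, and the induction hypothesis applies to the factor at this component.
The local exponents of $kh_X+\CB$ and $kh_X+\CB-Y$ are those of $\CB_P$ and $\CB_P\setminus\{Y\}$, shifted by $kh_Y(P)$. Again the formula holds at $P$.

Taking $\CB=\CA^X$ gives $\rho_Y\zeta\in D(kh_Y+\one)$.
Taking $\CB=\{Y\}$ and using Lemma \ref{lem:step} shows that the partial derivatives of $\rho_Y\zeta$ form a basis of $D(kh_Y)$.
\end{proof}

Note that the isomorphisms \eqref{eq:shift} for the various $kh_X$ commute with restriction.

\begin{corollary}
\label{cor:sheets}
Let $W$ be a Weyl group and $\CB$ a threshold arrangement in $X$. There is a free chain through
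\[
kh_X-\one\le kh_X-\CB\le kh_X\le kh_X+\CB\le kh_X+\one
\]
all of whose restrictions have the form $kh_Y\pm\CB'$ with $\CB'$ a threshold arrangement. The sign is negative below $kh_X$ and positive above it.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:ray} and Lemma \ref{lem:universal}.
\end{proof}

\subsection{}
Let $m$ be a free multiplicity on a flat $Z$, and let $X\subseteq Z$ be any flat.
The constant fields parallel to $X$ span a subspace $T$ of $D(m)\otimes_{S_Z}K_X$, which $\rho_X$ identifies with the space of rational vector fields on $X$. Put
\[
N(m,X):=(D(m)\otimes S_X)\cap T,\qquad\Lambda(m,X):=(D(m)\otimes S_X)/N(m,X).
\]
Then $\Lambda(m,X)$ is torsion-free, so $N(m,X)$ is reflexive.
At the generic point of $Y\in\CA^X$, the latter is spanned by the constant fields parallel to $Y$ and a power of $\gamma_Y$ times the normal field.
At the other primes of height one it is spanned by constant fields. Hence
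\[
N(m,X)=D(z(m,X))
\]
for a unique multiplicity $z(m,X)$ on $X$.
We say that $(m,X)$ is \emph{split} if $\Lambda(m,X)$ is free.
In that case $z(m,X)$ is free, and its exponents arise from $\exp m$ by removing the degrees of $\Lambda(m,X)$.

Parts (iii) and (iv) of the next lemma extend the two lemmas on which the main theorem of \cite{HR} is based.

\begin{lemma}
\label{lem:z}
Let $m$ be free on $Z$ and $X\subseteq Z$.
\begin{itemize}
\item[(i)] If $X\in\CA^Z$, then $z(m,X)=(m+X)^X$. If moreover $m+X$ is free, then $(m,X)$ is split.
\item[(ii)] If $(m,X)$ is split and $Y\subseteq X$, then $z(m,Y)=z(z(m,X),Y)$. If also $(z(m,X),Y)$ is split, then so is $(m,Y)$.
\end{itemize}
Suppose in addition that $(m,X)$ is split and that $m-Y'$ is free, where $Y'\in\CA^Z$.
\begin{itemize}
\item[(iii)] Let $X\not\subseteq Y'$ and $Y=X\cap Y'$. If $\Lambda(m,X)\to\Lambda(m-Y',X)$ is bijective, then
$z(m-Y',X)=z(m,X)-Y$ and $z(m,X)^Y=z(m^{Y'},Y)$.
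\item[(iv)] If $X\subseteq Y'$ and $(m^{Y'},X)$ is split, then $z(m^{Y'},X)\le z(m,X)$ is a cyclic step.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Here $N(m,X)$ is the kernel of
\begin{equation}
\label{eq:phi}
\varphi:D(m)\otimes S_X\to K_X,\qquad\theta\mapsto\bigl(\theta(\gamma_X)/\gamma_X^{m(X)}\bigr)\big|_X .
\end{equation}
So it equals $D(m+X)/\gamma_XD(m)=\rho_XD(m+X)$. Being reflexive, it is $D((m+X)^X)$. The second claim follows from Lemma \ref{lem:step}.

(ii). The module $N(m,X)\otimes S_Y$ is a direct summand of $D(m)\otimes S_Y$, and over $K_Y$ it contains the constant fields parallel to $Y$.

(iii). The two multiplicities agree away from $Y$, and their orders differ by one. This gives the first claim.
Multiplication by $\gamma_{Y'}$ maps the sequence $0\to N\to D\otimes S_X\to\Lambda\to0$ of $m-Y'$ injectively to that of $m$.
By Lemma \ref{lem:step} the cokernels form an exact sequence
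\[
0\to D(z(m,X)^Y)\to D(m^{Y'})\otimes S_Y\to\Lambda(m,X)\otimes S_Y\to0 .
\]
The last term is free, and over $K_Y$ the first is spanned by the constant fields. So the first term is $N(m^{Y'},Y)$.

(iv). The surjection $D(m)\otimes S_X\to D(m^{Y'})\otimes S_X$ is the identity on $T$.
It induces an inclusion $N(m,X)\subseteq N(m^{Y'},X)$ and a surjection $\Lambda(m,X)\to\Lambda(m^{Y'},X)$.
The kernel of the latter is free of rank one. By the snake lemma it maps onto the cokernel of the former.
\end{proof}

\begin{lemma}
\label{lem:codim1}
Let $n$ be universal on $Z$ with field $\zeta$, let $\CB\subseteq\CA^Z$ be free, and let $X\in\CB$.
Suppose that each $Y\in\CA^X\setminus\CB^X$ lies on exactly two members of $\CA^Z$, and that these are orthogonal.
Then $\Lambda(n+\CB,X)$ is freely generated by $\zeta$.

If $\CB^X=\CA^X$, then $z(kh_Z+\CB,X)=kh_X+\kappa$, where $\kappa(Y)=|\CB_Y|-1$ is Ziegler's multiplicity.
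\end{lemma}

\begin{proof}
Put $\gamma=\gamma_X$ and $\zeta(\gamma)=\gamma^{n(X)+1}u$.
The partial derivatives of $\zeta$ and of $\rho_X\zeta$ are bases of $D(n)$ and $D((n+X)^X)$.
Comparing the two Jacobian determinants along $X$ gives, up to a non-zero scalar,
\[
u|_X\prod_{Y\in\CA^X}\gamma_Y^{(n+X)^X(Y)}=\prod_{Y'\ne X}(\gamma_{Y'}|_X)^{n(Y')}.
\]
So $u|_X$ is a product of powers of the $\gamma_Y$. By hypothesis only members $Y$ of $\CB^X$ occur in it.
For $\theta\in D(\CB)$ the map \eqref{eq:phi} gives
\[
\varphi(\nabla_\theta\zeta)=u\Bigl((n(X)+1)\frac{\theta(\gamma)}{\gamma}+\frac{\theta(u)}{u}\Bigr)\Big|_X\in S_X\,u|_X=S_X\,\varphi(\zeta).
\]
In view of \eqref{eq:shift}, this proves the first claim. For the second, localize at $Y$. If $Y$ lies on just two orthogonal hyperplanes, it is clear.
Otherwise the factor at $\Phi_{X,Y}$ has exponents $kh_X(Y)+\{1,\kappa(Y)\}$, and the first claim, applied to this factor, removes the first of them.
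\end{proof}

\section{Multiplicities from Bipartitions}
\label{sec:bip}

In this section $\Phi$ is simply laced, with roots of squared length $2$.

\emph{Convention.} Here and in \S\ref{ssec:E}, all statements hold for every $k\in\BBZ$, and $k$ is dropped from the notation.
An explicitly given multiplicity $\mu$ on $X$, such as $\CB$ or $h_X-\one$, stands for $kh_X+\mu$.
Degrees are listed after subtracting $k$ times the Coxeter number of the system in which we compute.
The \emph{dual} $\mu^\vee=h_X-\mu$ arises from $\mu$ by changing the sign and replacing $k$ by $-k-1$.
The \emph{type} of a chain of flats $Z\supset X$ is that of $\Phi_Z\subset\Phi_X$.

\subsection{}
We first determine which hyperplanes occur in some central chains.

\begin{lemma}
\label{lem:rays}
Let $X\in\CA^Z$, and let $\CB_0$ be the first member of an $X$-central chain.
\begin{itemize}
\item[(i)] If $\Phi_{Z,X}=A_1$, then $\CB_0=\CA^Z$. In particular, $\CA^Z\setminus\{X\}$ is free.
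\item[(ii)] Suppose that $\Phi_{Z,X}=A_2$, or that the type is $A_1^2\subset A_3$.
Then each $Y'\in\CA^Z\setminus\CB_0$ satisfies $\Phi_{Y'}=\Phi_Z\times\{\pm\beta\}$ for a root $\beta$ not orthogonal to $\Phi_X$.
\item[(iii)] If the type is $A_1^2\subset A_3$ and $Y\in\CA^X$ has type $D_4$, then $|(\CB_0)_Y|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
The ray runs close to a segment from $c_J$ to $c_J+x$. In standard coordinates for $\Phi_{Z,X}$, the vector $x$ is
$(\frac12,-\frac12)$, $(\frac12,\frac12,-1)$ or $(1,1,-1,-1)$.
Let $\alpha=\alpha_{Y'}^\pm$ with $Y'\ne X$. Then $\alpha(c_J)=0$ if $\alpha\perp\Phi_Z$, and $\alpha(c_J)\le-\frac12$ otherwise.
The projection of $\alpha$ to $\BBR\Phi_{Z,X}$ is zero or a minuscule weight.
Thus $\alpha(x)\le\frac12$ in the first case, and $\alpha(x)\le1$ in the second.
In the third case $\alpha(x)\le1$ unless the projection is $x/2$, and then $\alpha\perp\Phi_Z$ and $\alpha(x)=2$.
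The latter happens for two of the four hyperplanes through a flat of type $D_4$. Now apply Lemma \ref{lem:threshold}(i).
\end{proof}

\subsection{}
A parabolic subsystem is \emph{orthogonal} if it has type $A_1^j$, and a base $O$ of it is called an \emph{orthogonal set}. Put $X_O=O^\perp$.
We pass from $V$ to $X_O$ one root at a time. By Lemmas \ref{lem:rays}(i), \ref{lem:universal} and \ref{lem:step},
\begin{equation}
\label{eq:onto}
\rho_{X_O}:D(\CA)\to D(\CA^{X_O})\ \text{ is surjective.}
\end{equation}
Dually, at each step $X\supset Y$ the multiplicity $h_X-\one+Y$ is free with restriction $h_Y-\one$.
Since $\CA=h_V-\one$, parts (i) and (ii) of Lemma \ref{lem:z} show that $(\CA,X_O)$ is split and that $z(\CA,X_O)=h_{X_O}-\one$.
We write $N_O=N(\CA,X_O)$ and $\Lambda_O=\Lambda(\CA,X_O)$. The degrees of the free module $\Lambda_O$ are
\begin{equation}
\label{eq:lambda}
\exp\CA\setminus(h-\exp\CA^{X_O}).
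\end{equation}
We need the following values. The degree is $1$ if $|O|=1$. In type $A$ the degrees are $1,\ldots,|O|$.
In type $D_n$ with $|O|=2$ they are $1,n-1$ if $O$ is a \emph{fork} $\{\epsilon_i\pm\epsilon_j\}$, and $1,3$ otherwise.
For $|O|=3$ they are $1,3,3$ in $D_4$ and $1,3,4$ in $D_5$. For $|O|=2$ they are $1,4$ in $E_6$ and $1,7$ in $E_8$.

\begin{defn}
Let $X\subseteq Z\cap X_O$. We say that $Z$ \emph{matches $O$ at $X$} if the following holds in the factor at each component $\Psi$ of $\Phi_X$.
Let $e_1\le e_2\le\cdots$ be the exponents of $\Psi$ and $j=|O\cap\Psi|$. Then $D(\CA)\to D(\CA^Z)$ is surjective,
both $D(\CA^Z)$ and $\Lambda_{O\cap\Psi}$ have degrees $e_1,\ldots,e_j$, and $e_j<e_{j+1}$ if both are defined.
\end{defn}

\begin{lemma}
\label{lem:match}
Let $Z$ match $O$ at $X$. Let $\CB\subseteq\CA^Z$ be free and contain all members of $\CA^Z$ through $X$. Assume one of the following.
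\begin{itemize}
\item[(a)] $\CB=\CA^Z$ and $\Phi_Z$ is orthogonal.
\item[(b)] Whenever $Y\in\CA^X$ and $\Psi=\Phi_{X,Y}$ meets $O$, the factor of $\CB$ at $\Psi$ has exponents $1,b_2,b_3,\ldots$,
and no $b_i$ is smaller than a degree of $\Lambda_{O\cap\Psi}$, computed in $\Psi$.
\end{itemize}
Then the maps from $D(\CA)\otimes S_X$ identify $\Lambda(\CB,X)$ with $\Lambda_O\otimes S_X$.
In particular, $(\CB,X)$ is split and $\rho_XN_O\subseteq D(z(\CB,X))$. In case (a) this is an equality.
\end{lemma}

\begin{proof}
Localization at $X$ gives $D(\CA)\otimes K_X=T\oplus\bigoplus_\Psi G_\Psi\otimes K_X$, where $G_\Psi$ is the graded space of minimal generators of the factor at $\Psi$.
By the definition of matching, the maps to $\Lambda(\CB,X)\otimes K_X$ and to $\Lambda_O\otimes K_X$ are both surjective.
Both kernels are spanned by $T$ and, in each $G_\Psi$, all but the $j$ lowest generators.
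So the free module $\Lambda_O\otimes S_X$ is the image of $D(\CA)\otimes S_X$ in $\Lambda(\CB,X)$, and the latter is torsion-free of the same rank.
In case (a) all claims now follow from \eqref{eq:onto}.

In case (b) it suffices to prove equality in codimension one. Factors at components of $\Phi_X$ are covered by the surjectivity in the definition of matching.
So only the factor at $\Psi=\Phi_{X,Y}$ has to be examined, for $Y\in\CA^X$, and only if it meets $O$.
There $X$ is a line with coordinate $t$, and we have a graded map from $D(\CB)$ to $\Lambda_{O\cap\Psi}\otimes\BBR[t,t^{-1}]$.
The generator $\rho_Z\zeta$ of degree $1$ comes from $D(\CA)$.
The other generators land in $\Lambda_{O\cap\Psi}\otimes\BBR[t]$ because of their degrees.
\end{proof}

\subsection{}
From now on let $\rk\Phi_X\le5$. A \emph{colour class} of $\Phi_X$ is an orthogonal set $O$ such that some base of $\Phi_X$ is the disjoint union of $O$ and another orthogonal set $O^c$.
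In $A_n$ the colour classes are the orthogonal sets of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. In $D_4$ they are those of size $1$ or $3$.
In $D_5$ they are those of size $3$, and those of size $2$ which are not forks.
In each case the size determines the conjugacy class.

In these three types the exponents of $\CA^{X_{O^c}}$ are the $|O|$ lowest exponents of the system.
So \eqref{eq:onto} and the values of \eqref{eq:lambda} show that $X_{O^c}$ matches $O$ at $X$. We define
\[
w(X,O):=z(\CA^{X_{O^c}},X).
\]
By Lemma \ref{lem:match} this multiplicity is free, its exponents are those of $\CA^{X_{O^c}}$ with the degrees of $\Lambda_O$ removed, and
\begin{equation}
\label{eq:w}
D(w(X,O))=\rho_XN_O .
\end{equation}
It depends only on the conjugacy class of $O$ in $\Phi_X$.
For $X\in\CA^Z$ we also put $\kappa(Z,X):=z(\CA^Z,X)$. By Lemma \ref{lem:codim1} this is Ziegler's multiplicity, with exponents $\exp\CA^Z\setminus\{1\}$.

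\begin{lemma}
\label{lem:w}
Let $O$ be a colour class of $\Phi_X$.
\begin{itemize}
\item[(i)] $w(X,O)^\vee=w(X,O^c)$.
\item[(ii)] If $X\in\CA^Z$ and $O$ meets $\Phi_{Z,X}$, then $\kappa(Z,X)\le w(X,O)$.
\item[(iii)] If $O'=O\cup\{\beta\}$ is a colour class as well, then $w(X,O)\le w(X,O')$ is a cyclic step.
If $\rk\Phi_X\le4$, then each of its restrictions is of the form $w(Y,O')$, where $O'$ is a colour class of $\Phi_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). After localizing we may assume that $X$ is a line and $\Phi$ is irreducible of rank $\ell=|O|+|O^c|+1$. By \eqref{eq:lambda},
\begin{equation}
\label{eq:wvalue}
w(X,O)=|\CA^{X_{O^c}}|-|\CA^{X_O}|-|\CA|+(\ell-|O|)h .
\end{equation}
Since $2|\CA|=\ell h$, the values for $O$ and $O^c$ add up to $h$.

(ii). In the notation of the proof of Lemma \ref{lem:match}, the map to $\Lambda(\CA^Z,X)\otimes K_X$ is the projection to the lowest generator of $G_\Psi$, where $\Psi=\Phi_{Z,X}$.
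It factors through $\Lambda_O\otimes K_X$. Hence $\rho_XN_O\subseteq N(\CA^Z,X)$.

(iii). By construction $N_{O'}$ is a direct summand of corank one in $N_O\otimes S_{X_{O'}}$. So the step is cyclic, by \eqref{eq:w}.
Suppose that the two multiplicities differ at $Y$. By Lemmas \ref{lem:cyclic} and \ref{lem:step}, the module of the restriction to $Y$ is $\rho_YN_{O'}$.
It remains to see that $O'$ meets $\Psi=\Phi_{X,Y}$ in a colour class. By localization, $\Psi$ contains $\beta$.

The component of $\Phi_X$ containing $\beta$ has type $A_{2p+1}$ and contains $p+1$ roots of $O'$.
If $\Psi$ has type $A$, then it joins this component to some $A_q$, $q\ge0$. It has rank $2p+2+q$, and the claim follows from the sizes listed above.
Otherwise $\Phi_X\cap\Psi\subset\Psi$ has type
\[
A_1^3\subset D_4,\quad A_3\subset D_4,\quad A_2A_1^2\subset D_5\quad\text{or}\quad A_3A_1\subset D_5 .
\]
Here $O'\cap\Psi$ is a colour class unless it consists of two roots in $D_4$, or is the fork in $A_3A_1\subset D_5$.
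In these cases \eqref{eq:wvalue} gives the value $3$ at $Y$ for both $O$ and $O'$, so they do not occur.
\end{proof}

\subsection{}
Five further chains are required.

\begin{lemma}
\label{lem:flags}
Let $Z\supset X'\supset X$ have one of the types
\begin{gather}
A_1^2\subset A_2A_1\subset A_2^2,\qquad A_1^2\subset A_2A_1\subset A_4,\label{eq:flags4}\\
A_2A_1\subset A_2^2\subset A_3A_2,\qquad A_2A_1\subset A_2^2\subset A_5,\qquad A_2A_1\subset A_2A_1^2\subset D_5,\label{eq:flags5}
\end{gather}
where no component of $\Phi_X$ is contained in $\Phi_Z$. Let $O$ be a colour class of $\Phi_X$ with two elements.
Then there is a free chain from $\kappa(X',X)$ to $z(\CA^Z,X)$. Moreover, $z(\CA^Z,X)\le w(X,O)$, and the exponents of $z(\CA^Z,X)$ are those of $\CA^Z$ with the degrees of $\Lambda_O$ removed.
\end{lemma}

\begin{proof}
First, $Z$ matches $O$ at $X$. This is clear for a component containing one root of $O$.
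In $A_4$ and $A_5$ the fields $\sum x_i\partial_i$ and $\sum x_i^2\partial_i$ restrict to a basis of $D(\CA^Z)$, and in $D_5$ the fields $\sum x_i\partial_i$ and $\sum x_i^3\partial_i$ do.
This settles $k=0$, and \eqref{eq:shift} gives all $k$.

Let $\CB_0\subset\cdots\subset\CB_s=\CA^Z$ be an $X'$-central chain. We check that Lemma \ref{lem:match}(b) applies to each $\CB_i$.
By Lemma \ref{lem:rays}, we have $s=0$ for the last type. For the other types, a missing hyperplane belongs to a root $\beta$ orthogonal to $\Phi_Z$ but not to $\Phi_{X'}$.
There is no such root in $\Phi_X$, so $\CB_i$ contains all hyperplanes through $X$.

Let $\Psi=\Phi_{X,Y}$. If $\Psi$ contains exactly one root of $O$, then the factor of $\CA^Z$ has rank two.
Either none of its lines is missing, or $\Psi=A_3$ and one of three is missing. So (b) holds.
If $\Psi$ contains $O$, the possibilities are as follows. Note that $O$ is never a fork.
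\[
\begin{array}{l|c|c|c|c}
\Psi&\text{factor of }\CA^Z&\text{pairs }\pm\beta\text{ missing}&\text{factor without }\beta^\perp&\Lambda_O\\ \hline
A_5,\ A_6&1,2,3&\le1&1,2,2&1,2\\
D_5,\ D_6&1,3,4&\le1&1,3,3&1,3\\
E_6&1,4,5&0&&1,4
\end{array}
\]
In the first two rows $Z$ is given by blocks of equal coordinates, of sizes $(2,2,1,1)$, $(3,2,1,1)$, $(2,2,1)$ and $(3,2,1)$, from which the entries are read off.
In $E_6$ the roots orthogonal to $A_2A_1$ are orthogonal to $A_2^2$. So (b) holds in all cases.

Thus $\Lambda(\CB_i,X)=\Lambda_O\otimes S_X$ for all $i$. By Lemma \ref{lem:z}(iii), the $z(\CB_i,X)$ form a free chain.
By Lemmas \ref{lem:z}(iv) and \ref{lem:codim1}, $\kappa(X',X)\le z(\CB_0,X)$ is a cyclic step. The other claims follow from Lemma \ref{lem:match} and \eqref{eq:w}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:weyl}}
\label{sec:proofs}

Groups of rank at most two need no argument. For Weyl groups we prove the following statement, which contains both theorems by Theorem \ref{thm:simple}.

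\begin{theorem}
\label{thm:all}
Let $W$ be a Weyl group, $\CB$ a threshold arrangement in a flat $X$, and $k\ge0$. Then $kh_X+\CB$ and $(k+1)h_X-\CB$ are inductively free.
\end{theorem}

\subsection{The classical types}
By Corollary \ref{cor:sheets} and induction on $\dim X$, it suffices to show that $kh_X-\one$ is inductively free for $k\ge1$ and $X\ne V$.
Indeed, on $V$ we have $kh_V-\one=(k-1)h_V+\one$, so there we can use induction on $k$.

We work on the arrangement of type $B_r$ in $\BBR^r$, with coordinate hyperplanes $H_i=\ker x_i$.
For $a\in\BBZ_{\ge0}^r$ and $b\in\BBZ$, let $m(a,b)$ take the value $a_i+a_j+1$ on $\ker(x_i\pm x_j)$ and $2a_i+2b+1$ on $H_i$.
For $U\subseteq\{1,\ldots,r\}$ put
\[
m(a,b,U):=m(a,b)+\sum_{i\in U}H_i,\qquad x_U:=\prod_{i\in U}x_i .
\]
We use the integral formulas of Feigin, Wang and Yoshinaga \cite{FWY}, allowing $b$ to be negative.
For $f\in\BBR[x][s]$ let $F_f(t)$ be the odd Laurent polynomial with
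\[
F_f'(t)=f(t^2)\,t^{2b}\prod_l(t^2-x_l^2)^{a_l},\qquad\text{and put}\quad\theta_f:=\sum_iF_f(x_i)\,\partial_i .
\]
Then $\theta_f\in D(m(a,b))$. Indeed, $F_f(x_i)\mp F_f(x_j)$ is the integral of $F_f'$ from $\pm x_j$ to $x_i$, and the order along $H_i$ is seen by termwise integration.

The fields $\theta_1,\theta_s,\ldots,\theta_{s^{r-1}}$ are independent.
For if $\deg f<r$ and $\theta_f$ vanishes at a general point $x$, then $t^{-2b-1}F_f$ is a polynomial in $t^2$ of degree less than $r+\sum a_l$ which is divisible by $\prod(t^2-x_l^2)^{a_l+1}$, hence zero.
Their degrees add up to $|m(a,b)|$, so they form a basis. This gives two cyclic steps.

(A) Raising $b$ by one multiplies $f$ by $s$. So $m(a,b)\le m(a,b+1)$ is a cyclic step, with common basis elements $\theta_s,\ldots,\theta_{s^{r-1}}$.
Restricting these to $H_i$ shows that the restriction is $m(a'',b+a_i+1)$, where $a''$ is $a$ with $a_i$ omitted.
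Also, $D(m(a,b,U))$ has the basis given by $f=x_U,s,\ldots,s^{r-1}$.

(B) Let $r\ge2$ and $i\notin U$, and let $a'$ arise from $a$ by raising $a_i$ by one. By (A), a basis of $D(m(a,b,U)+2H_i)$ is given by $f=x_Ux_i^2,s,\ldots,s^{r-1}$. So another is given by
\[
f=s\quad\text{and}\quad f=x_U(s-x_i^2),\ s(s-x_i^2),\ \ldots,\ s^{r-2}(s-x_i^2).
\]
The last $r-1$ fields lie in $D(m(a',b,U))$. So $m(a,b,U)+2H_i\le m(a',b,U)$ is a cyclic step. It involves the hyperplanes $\ker(x_i\pm x_j)$.
The restriction to such a hyperplane is $m(a'',b,U)$, where $a''$ arises from $a$ by omitting $a_i$ and replacing $a_j$ by $a_i+a_j+1$.

\begin{lemma}
\label{lem:classical}
Let $m=m(a,b,U)\ge0$. Suppose that $b\ge0$, or that Theorem \ref{thm:main} holds for $D_q$ with $q\le r$. Then $m$ is inductively free.
\end{lemma}

\begin{proof}
We use induction on $r$ and then on $|m|$. All restrictions met below are non-negative members of the same family in smaller rank, and the hypothesis persists.

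If $m(H_i)>0$ for some $i\in U$, then (A) leads from $m(a,b,U\setminus\{i\})$ to $m$.
If $a_i>0$ for some $i\notin U$, let $\bar a$ arise by lowering $a_i$ by one. Then $m(\bar a,b,U\cup\{i\})\ge0$, since $m(H_i)$ is odd.
From there (A) leads to $m(\bar a,b,U)+2H_i$, and (B) leads on to $m$.

Otherwise $a_i=-b-1$ for $i\in U$, and $a_i=0$ for $i\notin U$.
If $U=\{1,\ldots,r\}$, then $b<0$ and $m$ is a constant multiplicity on the arrangement of type $D_r$.
If not, then $m\ge0$ forces $b\ge0$, and hence $U=\varnothing$. By (A) we reduce to $b=0$. This is the simple arrangement of type $B_r$, and Theorem \ref{thm:simple} applies.
\end{proof}

A flat $X$ in type $B_n$, $C_n$ or $D_n$ is given by $n_0$ vanishing coordinates and blocks of $n_1,\ldots,n_r$ coordinates which are equal up to sign. Put $a_i=kn_i-1$.
In types $B_n$ and $C_n$ we have $kh_X-\one=m(a,kn_0)$. In type $D_n$ we have
\[
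kh_X-\one=m\bigl(a,\,k(n_0-1),\,\{i\mid n_0+n_i=1\}\bigr).
\]
In type $A$, for blocks of sizes $n_1,\ldots,n_r$, the multiplicity $kh_X-\one$ is the localization of $m(a,0)$ at $x_1=\cdots=x_r$.
So Lemma \ref{lem:classical} proves Theorem \ref{thm:all} in the classical types. In type $D_n$ we use induction on $n$, which is possible since $r<n$ for $X\ne V$.

\subsection{Good multiplicities}
For the exceptional groups we use a property which is stable under duality.

\begin{defn}
On a flat of dimension at most two every multiplicity is \emph{good}.
On a flat $X$ of larger dimension, write $m\go m'$ if there is a free chain from $m$ to $m'$ whose restrictions are good.
Call $m$ \emph{good} if it lies on a doubly infinite free chain with good restrictions which passes through $kh_X$ for all $k\in\BBZ$.
\end{defn}

By induction on the dimension, a good multiplicity $m\ge0$ is inductively free.
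By \eqref{eq:dual}, changing the sign preserves goodness and reverses $\go$. In dimension three, every free chain has good restrictions.

\subsection{The types $F_4$, $H_4$ and $H_3$}
Let $W$ be of type $F_4$ or $H_4$, and let $H\in\CA$. Since $\CA^H$ is free with $\exp\CA^H\subset\exp\CA$, the deletion $\CA\setminus\{H\}$ is free.
Ziegler's multiplicity on $H$ is $h_H-\one$. So Lemmas \ref{lem:codim1} and \ref{lem:z}(iv) show that
$kh_H+\one\le(k+1)h_H-\one$ is a cyclic step.

Call $\CB\subseteq\CA^H$ \emph{flagged} if it lies on a free chain from $0$ to $\CA^H$. By Lemma \ref{lem:universal}, all $kh_H\pm\CB$ are then good.
For $F_4$, Theorem \ref{thm:all} now follows from Proposition \ref{prop:ray} and Corollary \ref{cor:sheets}.
For $H_4$, Theorem \ref{thm:main} follows in the same way from the next lemma. Type $H_3$ is a localization of $H_4$.

\begin{lemma}
In type $H_4$ there is a free chain from $0$ to $\CA$ whose restrictions are flagged.
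\end{lemma}

\begin{proof}
We view $\CA^H$ as a projective line arrangement. It has exponents $\{1,11,19\}$, and each of its lines of type $A_1^2$ or $A_2$ carries $12$ intersection points, \cite[App.~C]{OT}.
Deleting one line at a time, we obtain the following from the addition-deletion theorem \cite[Thm.~4.51]{OT}.

$(*)$ If $\CB\subseteq\CA^H$ omits only lines of type $A_1^2$ or $A_2$, and every intersection point of $\CA^H$ lies on a line of $\CB$, then $\CB$ is free with exponents $\{1,11,|\CB|-12\}$.

Let $\tau$ be the golden ratio. Let $I$ be the icosahedron formed by the cyclic permutations of $(\pm1,\pm\tau,0)$.
Let $\Delta$ be the dodecahedron formed by $(\pm1,\pm1,\pm1)$ and the cyclic permutations of $(\pm\tau,\pm\tau^{-1},0)$.
In coordinates $(x,t)\in\BBR^3\times\BBR$, the arrangement $\CA$ consists of the arrangement $\CA(H_3)$ of mirrors of $I$, and the hyperplanes
\[
H_p=\{t=(p,x)\},\qquad p\in\{0\}\cup I\cup\tau^2\Delta\cup\tau^3I .
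\]
Take roots of length one, and let $\vartheta$ be a root of $H_0$. On these four sets $|\beta(\vartheta)|$ equals $1$, $\frac\tau2$, $\frac12$ and $\frac1{2\tau}$.
Let $\CS$ consist of the $27$ hyperplanes with $|\beta(\vartheta)|<\frac12$.

A parabolic subsystem with no hyperplane in $\CS$ has a base on which $\alpha(\vartheta)\ge\frac12$.
Two adjacent simple roots satisfy $|\alpha+\alpha'|\le1$. So if this base contains such a pair, then the pair has type $A_2$ and sum $\vartheta$, and there is no further simple root.
Thus every parabolic subsystem of rank three or of type $I_2(5)$ meets $\CS$, and so does every $A_2$ not containing $\vartheta$.
In particular, $(*)$ applies to all restrictions in any chain from $\CS$ to $\CA$.

We start with a free chain for $\CA(H_3)$. For example, take the five mirrors through a vertex of $I$, then five mirrors permuted cyclically by the rotations about it, and then the other five.
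Each of the last ten has six intersection points when it is added.
Then we add the $H_p$ as follows. Here $\Delta_1,\ldots,\Delta_4$ are the four consecutive pentagonal layers of $\tau^2\Delta$ along a five-fold axis.
\[
\begin{array}{l|l|l}
\text{points added}&\text{each restriction}&\text{exponents reached}\\ \hline
\text{six points of }\tau^3I\text{, no two antipodal}&1,5,9&1,5,6,9\\
\text{the rest of }\tau^3I&1,6,9&1,6,9,11\\
\Delta_1&1,9,11&1,9,11,11\\
\Delta_2&1,11,11&1,11,11,14\\
\Delta_3&1,11,14&1,11,14,16\\
\Delta_4&1,11,16&1,11,16,19\\
I\cup\{0\}&1,11,19&1,11,19,29
\end{array}
\]
We justify the middle column; the last one then follows by addition.
The difference of two non-antipodal vertices of $I$ is parallel to a root of $H_3$.
So the restriction is $\CA(H_3)$ in the first row. In the second row there is one more line, which carries ten points.
For $p\in\tau^2\Delta$, a line of $\CA^{H_p}$ can be missing only if it is cut out by $H_{-p}$ or by a hyperplane $H_q\notin\CS$ orthogonal to $H_p$.
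These $q$ are three points of $I$ and the six vertices at graph distance three from $p$.
Of these six vertices and $-p$, exactly $0,2,5,7$ lie in earlier layers for $p\in\Delta_1,\ldots,\Delta_4$, and none lies in the same layer.
So the restrictions have $21,23,26,28$ lines, and $(*)$ gives their exponents. In the last row no line is missing.

It remains to see that the restrictions are flagged. Those in the table contain $\CA(H_3)$.
For $p\in\tau^2\Delta$ they contain the restriction of $\CS\cup\{H_p\}$, which has exponents $\{1,9,11\}$.
So they are flagged by Lemma \ref{lem:single}, and hence so is $\CA^H$ for every $H$.

For $p\in\tau^3I$, let $\CC$ arise from $\CA^{H_p}$ by deleting the ten lines cut out by hyperplanes outside $\CS$ orthogonal to $H_p$.
A point lying only on deleted lines would give a subsystem $A_2$ or $I_2(5)$ which is orthogonal to the root of $H_p$ and misses $\CS$.
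This is impossible, as $\vartheta$ is not orthogonal to that root.
By $(*)$, $\CC$ has exponents $\{1,9,11\}$. It contains $\CS^{H_p}$, so Lemma \ref{lem:single} applies again.

Finally let $H\in\CA(H_3)$, say $H=\ker x_3$. The restriction is part of the pencil $\CA(H_3)^H$ of six lines.
The other lines of $\CA^H$ correspond to the projections of the points $p$ to $\BBR^2$. We add to the pencil the lines of
\[
(0,\pm1),(\pm\tau,0),(\pm1,\tau);\qquad(\pm1,-\tau);\qquad(0,0),(0,\pm\tau^3);\qquad(\pm\tau^2,\pm\tau^2).
\]
A new line carries six points, plus one for each slope other than $0,\infty,\pm\tau^{-1},\pm\tau^2$ which joins its point to an earlier one.
This gives $6$, $7$, $8$ and $10$ points in the four groups.
So we reach the exponents $\{1,5,6\}$, $\{1,6,7\}$, $\{1,7,9\}$ and $\{1,9,11\}$, and Lemma \ref{lem:single} leads on to $\CA^H$.
\end{proof}

\subsection{The types $E_6$, $E_7$ and $E_8$}
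\label{ssec:E}
The convention of Section \ref{sec:bip} is in force. If $\dim X\ge3$, then $\rk\Phi_X\le5$, with equality only for three-dimensional flats of $E_8$.
We take the following exponents of restrictions of $E_8$ from \cite[App.~C]{OT}.
\[
\begin{array}{l|l||l|l}
\Phi_Z&\exp\CA^Z&\Phi_Z&\exp\CA^Z\\ \hline
A_1^2&1,7,11,13,17,19&A_2^2&1,7,11,11\\
A_1^3&1,7,11,13,17&A_3A_1&1,7,9,11\\
A_2A_1&1,7,11,13,14&A_4&1,7,8,9\\
A_1^4,\ A_2A_1^2&1,7,11,13&D_4&1,5,7,11
\end{array}
\]

\begin{remark}
\label{rem:kappa}
Let $X\in\CA^Z$, $Y\in\CA^X$, $\Psi=\Phi_{X,Y}$ and $\Gamma=\Phi_Z\cap\Psi$. Then $\kappa(Z,X)(Y)=1$ unless $\Psi\supset\Phi_{Z,X}$.
In that case it is the second exponent of the rank two restriction belonging to $\Gamma\subset\Psi$.
This is $2$ if $\Psi$ has type $A$. For $\Psi=D_n$ it is $2$ if $\Gamma$ is an $A_{n-2}$ inside an $A_{n-1}$, and $3$ otherwise.
For $\Psi=E_6$ it is $2,3,3,4,5$ for $\Gamma=D_4,A_4,A_3A_1,A_2A_1^2,A_2^2$, respectively.
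\end{remark}

Let $X\in\CA^Z$. Call the pair $(Z,X)$ \emph{admissible} if $\Phi_{Z,X}$ has rank at least two, no component of $\Phi_X$ has larger rank, and the type is not $A_3\subset D_4$.
Call an admissible pair \emph{standard} if $\Phi_Z$ is orthogonal, or its type is $A_2A_1\subset A_2^2$ or $A_2A_1\subset A_4$, or $\rk\Phi_X=5$.
Part (1) of the following proposition completes the proof of Theorem \ref{thm:all}, and so of Theorems \ref{thm:main} and \ref{thm:weyl}.

\begin{proposition}
Let $\Phi$ be of type $E$ and $\dim X\ge3$. The following multiplicities on $X$ are good.
\begin{enumerate}
\item $\CB$ and $h_X-\CB$, for every threshold arrangement $\CB$ in $X$.
\item $w(X,O)$, for every colour class $O$ of $\Phi_X$.
\item $\kappa(Z,X)$ for admissible pairs, and $z(\CB,X)$ for standard pairs and $X$-central $\CB\subseteq\CA^Z$.
\item Every free $m$ with $z(\CA^Z,X)\le m\le w(X,O)$, for $Z$, $X$ and $O$ as in Lemma \ref{lem:flags} and the types \eqref{eq:flags5}.
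\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Let $w_-$ and $w_+$ be the multiplicities $w(X,O)$ for a smallest and a largest colour class. By Lemma \ref{lem:w}(i) they are dual to each other.
Corollary \ref{cor:sheets} and induction give $0\go\CB\go\one$ and $h_X-\one\go h_X-\CB\go h_X$. We shall prove
\[
\one\go m\go w_-\ \text{ for all $m$ in (3) and (4)},\qquad w_-\go w(X,O)\go w_+\ \text{ for all }O.
\]
If $\Phi_X$ is orthogonal, then $w_-=\one$. Otherwise there is an admissible pair $(Z,X)$. So $\one\go w_-$ follows in either case, and duality gives $w_+\go h_X-\one$. This proves the proposition.

\medskip\noindent
\emph{Step 1. For a standard pair and an $X$-central $\CB$ we have $\one\go z(\CB,X)\go\kappa(Z,X)$.}

Take an $X$-central chain $\CB_0\subset\cdots\subset\CA^Z$ through $\CB$. By \S\ref{ssec:central} and Lemma \ref{lem:codim1}, each $\Lambda(\CB_i,X)$ is freely generated by $\rho_Z\zeta$.
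By Lemma \ref{lem:z}(iii), the $z(\CB_i,X)$ form a free chain. Its restrictions are the $z(\CB_i^{Y'},Y)$, where $Y'\notin\CB_0$, $Y=X\cap Y'$, and $\CB_i^{Y'}$ is $Y$-central.
By Lemma \ref{lem:z}(iv), $\one\le z(\CB_0,X)$ is a cyclic step. Its restrictions are the $(\one+Y)^Y=\kappa(X,Y)$, for those $Y$ with $|(\CB_0)_Y|\ge3$.

We may assume that $\dim X\ge4$. By induction it suffices to see that these pairs $(Y',Y)$ are standard and these pairs $(X,Y)$ are admissible.
A hyperplane $Y'\notin\CB_0$ is not orthogonal to $X$, since $\alpha_{Y'}^\pm$ would otherwise be constant on the line of \S\ref{ssec:central}.
So in both cases $\Phi_{X,Y}$ properly contains $\Phi_{Z,X}$, and the conditions on the ranks hold. This settles $\rk\Phi_X=4$.
If $\rk\Phi_X\le3$, then $\Phi_Z$ is orthogonal and Lemma \ref{lem:rays}(ii) applies. So $\Phi_{Y'}$ is orthogonal. The type $A_3\subset D_4$ is excluded by Lemma \ref{lem:rays}(iii).

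\medskip\noindent
\emph{Step 2. If $(Z',X)$ is admissible and not standard, then $\kappa(Z',X)$ is one of the multiplicities of Step 1.}

The possible types are $A_2\subset A_3$, $A_2A_1\subset A_3A_1$ and $A_3\subset A_4$.
We compute as in the proof of Lemma \ref{lem:rays}, and compare values by Remark \ref{rem:kappa} and Lemma \ref{lem:codim1}.

In the first two cases let $(Z,X)$ be the standard pair obtained by omitting the middle node of $A_3$.
Then $\kappa(Z',X)$ arises from $\kappa(Z,X)$ by lowering the value from $3$ to $2$ wherever $\Phi_{X,Y}=D_4$.
Let $c=c_J+\frac12(1,1,-1,-1)+\varepsilon$, with $\varepsilon\in X$ small and general.
Through each such $Y$ there are two hyperplanes $Y'$ with $\Phi_{Y'}$ orthogonal. For these, the larger of the values $\alpha_{Y'}^\pm(c)$ is $1+\delta$ and $1-\delta$, respectively, with $\delta\ne0$.
For all other hyperplanes both values are less than $1$. So $z(\CB,X)=\kappa(Z',X)$ for the threshold arrangement $\CB$ of a generic point sufficiently near $c$.

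In the third case let $(Z,X)$ have type $A_2A_1\subset A_4$. Now the value has to be lowered from $3$ to $2$ wherever $\Phi_{X,Y}=D_5$.
Near $c_J+\frac13(2,2,2,-3,-3)$, the only missing hyperplanes are those of the roots $\epsilon_4+\epsilon_5$ of these systems $D_5$. This gives the claim.

\medskip\noindent
\emph{Step 3. For a standard pair with $\rk\Phi_X\le4$ we have $\kappa(Z,X)\go w_-$.}

If $\Phi_Z$ is orthogonal, then $\kappa(Z,X)=w_-$ by definition.
Otherwise rename the pair $(X',X)$ and extend it to a chain $Z\supset X'\supset X$ of type \eqref{eq:flags4}.
Lemma \ref{lem:flags} gives a free chain from $\kappa=\kappa(X',X)$ to $z(\CA^Z,X)=w(X,O)=w_-$.

Let $n^Y$ be one of its restrictions. We may assume that $\Phi=E_8$.
The two ends of the chain differ at $Y$. So by localization $\Phi_{X,Y}$ contains $\Phi_{Z,X'}$, the component $A_2$ of $\Phi_{X'}$.
Hence $\Phi_Y$ has type $A_3A_2$, $A_5$ or $D_5$, the flats $X'$ and $Y$ are the two ends of a chain of type \eqref{eq:flags5}, and $O$ is a colour class of $\Phi_Y$.
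By parts (i) and (ii) of Lemma \ref{lem:z} and by \eqref{eq:w},
\[
z(\CA^{X'},Y)=(\kappa+Y)^Y\le n^Y\le w(X,O)^Y\le w(Y,O).
\]
So $n^Y$ is good, by (4) for $Y$.

\medskip\noindent
\emph{Step 4. If $\rk\Phi_X=5$, then $\kappa(Z,X)\go w_-$ for admissible pairs, and $\one\go m\go w_-$ for $m$ in \textup{(4)}.}

Here $\Phi=E_8$ and $\dim X=3$, so any free chain will do.
In the situation of (4), the exponents of $z(\CA^Z,X)$ and $w_-$ are $\{11,13,14\}$ and $\{11,13,17\}$. So those of $m$ have the form $\{11,13,b\}$.
Step 1 and Lemmas \ref{lem:flags} and \ref{lem:single} give
\begin{equation}
\label{eq:four}
\one\go\kappa(X',X)\go z(\CA^Z,X)\go m\go w_- .
\end{equation}

Now let $(Z,X)$ be admissible. By Lemma \ref{lem:w}(ii), $\kappa(Z,X)\le w_-$.
If $\Phi_X$ is $A_2A_1^3$, $A_3A_1^2$ or $D_4A_1$, then $\exp w_-=\{7,11,13\}$ and $\Phi_Z$ is $A_1^4$, $A_2A_1^2$ or $A_3A_1$. So Lemma \ref{lem:single} applies.

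Otherwise $\Phi_X$ is $A_2^2A_1$, $A_3A_2$, $A_4A_1$, $A_5$ or $D_5$, and $\exp w_-=\{11,13,17\}$.
For $\Phi_Z=A_2A_1^2$ Lemma \ref{lem:single} applies again, and $\Phi_Z=A_2^2$ is covered by \eqref{eq:four}.
The remaining pairs are reduced to these by changing $\Phi_Z$ along the following arrows.
\[
\begin{array}{l|l}
\Phi_X&\Phi_Z\\ \hline
A_4A_1&A_3A_1\to A_2A_1^2\\
A_5&A_4\to A_3A_1\to A_2^2\\
D_5&A_4\to A_3A_1\to A_2A_1^2,\qquad D_4\to A_2A_1^2
\end{array}
\]
By Remark \ref{rem:kappa}, no value of $\kappa(Z,X)$ decreases along an arrow. By the table of exponents, a single exponent changes. So Lemma \ref{lem:single} provides the chains.

\medskip\noindent
\emph{Step 5. For every colour class $O$ we have $w_-\go w(X,O)\go w_+$.}

Suppose first that $\Phi_X$ has no component $D_4$. Then we can pass from a smallest colour class through $O$ to a largest one by adding one root at a time.
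So Lemma \ref{lem:w}(iii) and induction apply.

Next let $\Phi_X=D_4$. Then $\CA^X$ is the Coxeter arrangement of type $B_3$ in $E_7$, and of type $F_4$ in $E_8$.
One of its orbits, $\CL$, consists of the flats of type $D_4A_1$. It is the subarrangement $A_1^3$, respectively $D_4$.
The other orbit consists of the flats of type $D_5$. We write invariant multiplicities as pairs, in this order. Then
\[
h_X=(2,8),\qquad w_-=(1,3),\qquad w_+=(1,5).
\]
Put $n=(2,4)$ and $n'=(0,4)$. These multiplicities and their negatives are universal, by \cite[Thm.~1.3]{ATW12}.
Let $\CB$ run through a free chain from $\CL$ to $\CA^X$. By \eqref{eq:shift} and duality, the $n-\CB$ and the $n'+\CB$ form a free chain
\[
w_-=n-\one\le\cdots\le n-\CL=n'+\CL\le\cdots\le n'+\one=w_+ .
\]
In $B_3$ we take a supersolvable chain, and there is nothing more to check.

In $F_4$ we pass through a subarrangement $\CC\supset\CL$ of type $B_4$.
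The first four restrictions have exponents $\{1,3,5\}$, and the other eight have exponents $\{1,5,7\}$.
All exponents of $n$ equal $18$, and those of $n'$ equal $12$. So a restriction of the chain above has exponents $\{11,13,17\}$, $\{13,15,17\}$ or $\{13,17,19\}$.
It lives on a flat $Y$ of type $D_5$, and lies between $(w_-+Y)^Y$ and its dual $w_+^Y$.
By Lemma \ref{lem:z}, $(w_-+Y)^Y=z(\CA^Z,Y)$ with $\Phi_Z=A_1^3$. So these two bounds are the good multiplicities (2) on $Y$, with exponents $\{11,13,17\}$ and $\{13,17,19\}$.
By Lemma \ref{lem:single} the restriction is good.

Finally let $\Phi_X=D_4A_1$ in $E_8$. Let $\alpha$ be the central node of $D_4$, let $O_3$ be the set of its three leaves, and let $\beta$ be the root of $A_1$.
By Lemma \ref{lem:w}(iii), adjoining $\beta$ to $\{\alpha\}$ or to $O_3$ gives a cyclic step.
So it suffices to prove
\[
w(X,\{\alpha,\beta\})\go w(X,O_3\cup\{\beta\}),
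\]
whose dual is $w(X,\{\alpha\})\go w(X,O_3)$.
We view $X$ as a member of $\CL$ in the flat of type $D_4$, and apply $z(\,\cdot\,,X)$ to
\[
n-\one\le n-\CC\le n'+\CC\le n'+\one .
\]
By parts (i) and (ii) of Lemma \ref{lem:z}, this gives an increasing sequence with the required ends.
Deleting $X$ from $F_4$ or $B_4$ leaves a free arrangement. So the first two terms are free, with exponents $18-\{1,5,7\}$ and $18-\{1,3,5\}$.
Lemma \ref{lem:codim1} applies to the last two, because a flat of rank two of $F_4$ which lies on $X$ and on no other member of $\CC$ has type $A_1\times A_1$.
They are free with exponents $12+\{3,5,7\}$ and $12+\{5,7,11\}$. In the sequence
\[
\{11,13,17\},\quad\{13,15,17\},\quad\{15,17,19\},\quad\{17,19,23\}
\]
consecutive terms differ in one entry, and Lemma \ref{lem:single} finishes the proof.
\end{proof}

\section{Complements}

\subsection{Shi and Catalan arrangements}
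By the main theorem of \cite{HR}, the inductive freeness of $(\CA,2k\pm\one_I)$ is a necessary condition for that of the corresponding ideal-Shi arrangement.
Theorem \ref{thm:weyl} shows that this condition always holds. It does not show that the ideal-Shi arrangements themselves are inductively free.
That would require an affine counterpart of our chains between $kh_X+\one$ and $(k+1)h_X-\one$, and we leave this question open.

\subsection{Uniformity}
For Weyl groups, these chains are also the only place where the classification is used.
A uniform construction of them would give a uniform proof of Theorem \ref{thm:all}.

\end{document}
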